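# A short proof of the optimal adaptivity of signed-polygon tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Ke and Luo proved that the signed triangle and signed quadrilateral tests have normal null limits and detect communities down to the optimal threshold, under severe degree heterogeneity and mixed membership. Their proof splits the statistic into hundreds of sums and estimates them type by type. We replace this calculation by one short lemma on non-backtracking walks. The proof treats the null, the alternative and all polygon lengths at once, and needs fewer assumptions. It also identifies the plug-in bias through the trace of a power of a bordered matrix.

## 1. Introduction

### 1.1 Setting

Let $A$ be a symmetric $n\times n$ matrix with zero diagonal and independent entries $A_{ij}\sim\mathrm{Bernoulli}(\Omega_{ij})$ for $i<j$, where
$$\Omega=\Theta\Pi P\Pi'\Theta .$$
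Here $\Theta=\mathrm{diag}(\theta)$ with $\theta_i>0$, and the rows $\pi_i'$ of the $n\times K$ matrix $\Pi$ are probability vectors. The matrix $P$ is symmetric and nonnegative with unit diagonal. The number $K$ is fixed, and everything else may depend on $n$. The null hypothesis is $K=1$, so that $\Omega=\theta\theta'$.

Write $\|\cdot\|$ for the Euclidean or operator norm, and put $s=\|\theta\|$ and $G=s^{-2}\Pi'\Theta^2\Pi$. Except in Theorem 3 and Section 6, we assume
$$s\to\infty,\qquad \theta_{\max}\to0,\qquad \|G^{-1}\|\le C,\qquad \|P\|\le C. \tag{A}$$
The last two conditions are automatic under the null. Constants $c,C>0$ do not depend on $n$.

Let $\lambda_1>0,\lambda_2,\dots,\lambda_K$ be the leading eigenvalues of $\Omega$, in decreasing order of magnitude, with orthonormal eigenvectors $\xi_k$. Put $\lambda=|\lambda_2|$, and let $\mu$ be the second singular value of $P$. Both are $0$ if $K=1$. Define
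$$W=A-\mathbb EA,\qquad v=\mathbf 1'\Omega\mathbf 1,\qquad \eta=\Omega\mathbf 1/\sqrt v,\qquad S=\Omega-\eta\eta' .$$

Fix $m\ge3$ and write
$$\langle M_1,\dots,M_m\rangle=\sum_{i_1,\dots,i_m\text{ distinct}}(M_1)_{i_1i_2}(M_2)_{i_2i_3}\cdots(M_m)_{i_mi_1},\qquad U(M)=\langle M,\dots,M\rangle .$$
Let $V=\mathbf 1'A\mathbf 1$ and $\hat\eta=A\mathbf 1/\sqrt V$, with $\hat\eta=0$ if $V=0$. The *signed polygon statistic* and its standardization are
$$U_m=U(A-\hat\eta\hat\eta'),\qquad \psi_m=\frac{U_m-c_m\hat s^{\,m}}{\sqrt{2m}\,\hat s^{\,m}},$$
where $\hat s^2=\|\hat\eta\|^2-1$ and $c_m=2\cos(m\pi/2)$. Thus $c_3=0$ and $c_4=2$. With $z_\alpha$ the upper normal quantile, the SgnT test rejects when $|\psi_3|\ge z_{\alpha/2}$, and the SgnQ test rejects when $\psi_4\ge z_\alpha$.

### 1.2 Previous results

Jin, Ke and Luo [1] introduced these tests, building on the signed cycles of [5, 6]. We use the numbering of the 2019 arXiv version of [1]. For $m=3,4$ they obtain:

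- the null mean, variance and normal limit (Theorems 2.1–2.2);
- the mean and a variance bound under the alternative (Theorems 2.3–2.4);
- full power when $\lambda/\sqrt{\lambda_1}\to\infty$ (Theorems 2.5–2.6);
- matching lower bounds (Theorems 3.1–3.5).

Nearly all the work lies in Theorems 2.1–2.4. The statistic $U_4$ is expanded into 256 sums, later refined to 625, and more than fifty types are estimated separately. The calculation for $U_3$ is omitted as similar, and the central limit theorem for $U(W)$ is quoted from [2].

I know of no shorter proof. The extension to unbalanced communities in [3] again studies the 256 terms. The paper [4] proves a central limit theorem for the oracle statistic $U(W)$ for every $m$, but focuses on $m=3$ once $\Omega$ has to be estimated.

### 1.3 Results

Put
$$\varepsilon=\|\theta\|_3^3/s^2\le\theta_{\max},\qquad B=\begin{pmatrix}0&\eta'\\-\eta&S\end{pmatrix},$$
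and index the rows and columns of $B$ by $0,1,\dots,n$.

**Theorem 1.** Assume (A). For every fixed $m\ge3$ and $K\ge1$:

1. $\mathbb EU_m=\operatorname{tr}B^m+o\big((s+\lambda)^m\big)$.
2. The standard deviation of $U_m-U(W)$ is at most $C\varepsilon(s+\lambda)^{m-1}$.
3. $\operatorname{Var}U(W)\sim2m\operatorname{tr}\Omega^m\asymp s^{2m}$, and $U(W)/\sqrt{2m\operatorname{tr}\Omega^m}\Rightarrow N(0,1)$.

For odd $m$, eigenvalues of opposite signs can cancel. Condition 2.1 of [1] excludes this by assuming one of the following.

- **(N1)** $\lambda_2,\dots,\lambda_K$ have the same sign. This always holds when $K=2$.
- **(N2)** $\lambda/\lambda_1\to0$ and
$$\big|\operatorname{tr}\Lambda^3+3h'\Lambda^3h+3(h'\Lambda h)(h'\Lambda^2h)+(h'\Lambda h)^3\big|\ge c\lambda^3,$$
where $\Lambda=\mathrm{diag}(\lambda_2,\dots,\lambda_K)$ and $h_k=\mathbf 1'\xi_{k+1}/\mathbf 1'\xi_1$.

**Theorem 2.** Assume (A) and fix $m\ge3$.

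(a) Under the null, $\mathbb EU_m=(c_m+o(1))s^m$ and $\operatorname{Var}U_m\sim2ms^{2m}$. Both $(U_m-\mathbb EU_m)/\sqrt{\operatorname{Var}U_m}$ and $\psi_m$ converge in law to $N(0,1)$.

(b) Under any alternative,
$$\operatorname{Var}U_m\le C\big(s^{2m}+(\lambda/\lambda_1)^{2m-2}s^{4m-8}\|\theta\|_3^6\big).$$
If $\lambda/\sqrt{\lambda_1}\to\infty$, then $\mathbb EU_m=\operatorname{tr}S^m+o(\lambda^m)$.

(c) Suppose $\lambda/\sqrt{\lambda_1}\to\infty$. If $m$ is even, then $\psi_m\to+\infty$ in probability. If (N1) holds, or if $m=3$ and (N2) holds, then $|\psi_m|\to\infty$ in probability. Thus SgnQ, and SgnT under (N1) or (N2), have asymptotic level $\alpha$ and power tending to $1$.

(d) If $\varepsilon\lambda^{m-1}=o(s^m)$, then $(U_m-\mathbb EU_m)/\sqrt{2m\operatorname{tr}\Omega^m}\Rightarrow N(0,1)$. If $\lambda=O(\sqrt{\lambda_1})$, this holds with $\operatorname{tr}B^m$ in place of $\mathbb EU_m$.

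For $m=3,4$, parts (a)–(c) are Theorems 2.1–2.6 of [1]. The mean formula in (b) is printed there without the hypothesis $\lambda/\sqrt{\lambda_1}\to\infty$. However, its proof (Theorems 4.1–4.6 of [1]) assumes that hypothesis, and Section 5 shows that the formula is false without it. Theorem 1 gives the correct mean in all regimes.

**Theorem 3 (lower bound of [1]).** Let $z_1,\dots,z_n$ be i.i.d. probability vectors in $\mathbb R^K$ with mean $w$, where $\min_kw_k\ge c$. There is a unique positive diagonal matrix $D$ with $DPDw=\mathbf 1$. Suppose $\theta_{\max}\le c_0<1$ and $s\min(\mu,1)\to0$. Then the $\chi^2$-divergence of the mixture alternative $\Omega_{ij}=\theta_i\theta_j\,z_i'DPDz_j$ from the null $\Omega=\theta\theta'$ tends to $0$.

Under (A) we have $s\mu\asymp\lambda/\sqrt{\lambda_1}$ (Lemma 4), so the two thresholds match.

**What is new.** The main contribution is the proof: Lemma 5 replaces the whole term-by-term analysis. It also gives three extensions.

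- The results hold for all $m$, with an explicit bias.
- Normality under the alternative, conjectured in [1], holds in the weak-signal range (d). We do not treat the remaining range.
- Two assumptions of [1] are not needed: $s^2\sqrt{\log\|\theta\|_1}/\|\theta\|_1\to0$, and comparability of the sums $\sum_i\theta_i\pi_i(k)$ over $k$.

The expansion of $\hat\eta$ around $\eta$ comes from [1]. Grouping the terms of a moment by coincidences of indices is the classical moment method, used for signed cycles in [6]. Theorem 1(3) is known [2, 4] and follows from the same lemma. Our proof of Theorem 3 is a shortened form of the argument in [1], included for completeness. No result of [1]–[6] is used.

## 2. Linear algebra

Put
$$u=\theta/s,\qquad \ell=\sum_iu_i,\qquad \rho=\sum_iu_i^3=\varepsilon/s .$$
Since $\sum_iu_i^2=1$, the Cauchy–Schwarz inequality gives
$$1/\ell\le\rho\le u_{\max}\to0. \tag{1}$$
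We also use the following identity, valid for any symmetric matrix $N$ and vector $x$:
$$(x'Nx)N_{ij}-(Nx)_i(Nx)_j=\sum_{k,l}x_kx_l\,(N_{ij}N_{kl}-N_{ik}N_{jl}). \tag{2}$$

**Lemma 4.**

(a) We have $\lambda_1\asymp s^2$, $\lambda\asymp s^2\mu$, $v\asymp s^2\ell^2$, $\|\eta\|\asymp s$ and $\operatorname{tr}\Omega^m\asymp s^{2m}$. Also $\Omega_{ij}\le Cs^2u_iu_j$ and $0\le\eta_i\le Csu_i$.

(b) We have $|S_{ij}|\le C\lambda u_iu_j$ and $\lambda\le\|S\|\le C\lambda$.

(c) If $m$ is even, then $\operatorname{tr}S^m\ge\lambda^m$. Under (N1), or under (N2) with $m=3$, we have $|\operatorname{tr}S^m|\ge c\lambda^m$ for large $n$.

*Proof.* (a) Since $\operatorname{tr}G\le1$, the eigenvalues of $G$ lie in $[c,1]$. The matrix $Q=s^{-1}\Theta\Pi G^{-1/2}$ has orthonormal columns, and $\Omega=s^2Q(G^{1/2}PG^{1/2})Q'$. As $1\le\|P\|\le C$, this gives the orders of $\lambda_1$ and $\lambda$.

The $i$th row of $Q$ has norm at most $Cu_i$. Hence
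$$|x_i|\le C\|x\|u_i\qquad\text{for all }x\text{ in the range of }Q. \tag{3}$$
This range contains $\eta$, and we take $\xi_1,\dots,\xi_K$ in it.

Entrywise, $I\le P\le C\mathbf 1\mathbf 1'$. This bounds $\Omega_{ij}$. It also gives $v=s^2\ell^2\,p'Pp\asymp s^2\ell^2$, because $p=\Pi'u/\ell$ is a probability vector. The bounds $\eta_i\le Csu_i$ and $\|\eta\|\le Cs$ follow. By (3), $\sqrt v=\mathbf 1'\eta\le C\ell\|\eta\|$, so $\|\eta\|\ge cs$. Finally, $G$ has nonnegative entries, so
$$K\lambda_1^m\ge\operatorname{tr}\Omega^m=s^{2m}\operatorname{tr}\big[(PG)^m\big]\ge s^{2m}\operatorname{tr}G^m\ge cs^{2m}.$$

(b) Apply (2) with $N=\Omega$ and $x=\mathbf 1$. The left side is $vS_{ij}$. By (3),
$$\Omega_{ij}=\lambda_1\xi_1(i)\xi_1(j)+O(\lambda u_iu_j).$$
The terms in $\lambda_1^2$ cancel in each bracket of (2), so the bracket is $O(\lambda_1\lambda u_iu_ju_ku_l)$. Summing gives $|S_{ij}|\le C\lambda u_iu_j$, and hence $\|S\|\le C\lambda$. Since $\Omega-S$ has rank one, $\|S\|$ is at least the second singular value $\lambda$ of $\Omega$.

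(c) The case of even $m$ follows from (b). So does the case (N1), once we show that $S$ is semidefinite. Given $x$, put $y=x-(\mathbf 1'\Omega x/v)\mathbf 1$. Then $x'Sx=y'\Omega y$ and $\mathbf 1'\Omega y=0$. If all $\lambda_k\ge0$, then $y'\Omega y\ge0$. If $\lambda_2,\dots,\lambda_K\le0$, then $y'\Omega y\le0$, since otherwise $\Omega$ would be positive definite on the plane spanned by $\mathbf 1$ and $y$.

Now assume (N2). By (3), $\mathbf 1'\xi_k=O(\ell)$, so $v=\lambda_1(\mathbf 1'\xi_1)^2+O(\lambda\ell^2)$. Therefore $|\mathbf 1'\xi_1|\asymp\ell$ and $h=O(1)$. In the basis $\xi_1,\dots,\xi_K$,
$$\eta=\pm\frac{1}{\sqrt{\lambda_1+h'\Lambda h}}\binom{\lambda_1}{\Lambda h},\qquad S=\binom{-h'}{I}\Lambda\,\big({-h},\;I\big)+O(\lambda^2/\lambda_1). \tag{4}$$
Thus $\operatorname{tr}S^3=\operatorname{tr}\big[(\Lambda(I+hh'))^3\big]+o(\lambda^3)$. The last trace expands to the expression in (N2). ∎

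## 3. One estimate for all terms

Let $g=W\mathbf 1/\sqrt v$. A *letter* is a matrix of one of the following kinds, with the indicated *size*.

| Letter | Size |
|---|---|
| $W$ | $s$ |
| $\pm gg'$ | $1$ |
| $fg'$ or $gf'$, with $f$ deterministic and $\lvert f_i\rvert\le\gamma u_i$ | $\gamma$ |
| $F$ deterministic, with $\lvert F_{ij}\rvert\le\gamma u_iu_j$ | $\gamma$ |

A *word* is a sum $Z=\langle M_1,\dots,M_m\rangle$ in which each $M_t$ is a letter. Its size $[Z]$ is the product of the sizes of its letters.

**Diagrams.** View the $m$ summation indices as the *corners* of a polygon whose sides carry the letters. The diagram of $Z$ is built on these corners as follows.

- A side carrying $W$ becomes an edge.
- Each factor $g_i=v^{-1/2}\sum_{k\ne i}W_{ik}$ becomes a *hair*: an edge from its corner to a new vertex, the *tip*. We place a *token* on the tip.
- Each factor $u_i$ in the bound on $f$ or $F$ becomes a *mark* on its corner.

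Every corner receives exactly one edge or mark from each of its two sides. So the diagram of $U(W)$ is an $m$-cycle, and every other diagram is a disjoint union of paths, possibly of length zero.

**Patterns.** The terms of $Z^p$ correspond to labellings of $p$ disjoint copies of the diagram by $1,\dots,n$. Adjacent vertices must get distinct labels, and so must corners of the same copy. Each term is a deterministic *coefficient* times one factor $W_{ij}$ per edge. Up to sign, the coefficient is a product of entries of the $f$'s and $F$'s, times $v^{-1/2}$ per hair.

The *pattern* of a labelling is the partition of the vertices into classes of equal label. The number of patterns is bounded in terms of $m$ and $p$. Merging each class, and then merging parallel edges, gives a simple graph $H$. Let $k_e$ be the number of diagram edges with image $e$ in $H$.

**Pruning.** Fix a pattern. Call a corner *folded* if it has two edges and they have the same image in $H$. At least one of the two is a hair, because the two neighbouring corners have distinct labels. At each folded corner, delete one hair together with its tip, and move its token to the corner. The other edge stays, so the image of each copy in $H$ is unchanged.

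For a vertex $x$ of $H$, define
$$a(x)=\deg_H(x)+\#\{\text{marks over }x\},\qquad b(x)=\#\{\text{tokens over }x\text{ after pruning}\}.$$
Call these $a(x)+b(x)$ edges, marks and tokens the *ports* of $x$. The construction has the following property.

> $(*)$ Each vertex of the pruned diagram uses two different ports of its image, at most one of which is a token. A mark or token is used by only one vertex.

Indeed, a tip or a folded corner uses an edge and a token. Any other corner uses two different ports that are edges or marks. In particular, the pruned paths map to non-backtracking walks in $H$.

By $(*)$, every $x$ has $a(x)\ge1$ and at least two ports. Call $x$ *heavy* if it has three or more. Call a pattern *leading* if it has no heavy vertex and $k_e=2$ for all $e$. The *value* of a leading pattern is
$$\sum_{(i_x)}\ (\text{coefficient})\prod_{xy\in E(H)}\Omega_{i_xi_y},$$
where the sum is over all maps $x\mapsto i_x$ from the vertices of $H$ to $\{1,\dots,n\}$, injective or not.

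**Lemma 5.** Let $Z$ be a word and $p$ a fixed positive integer.

(a) $|\mathbb EZ^p|\le C[Z]^p$.

(b) $\mathbb EZ^p$ is the sum of the values of the leading patterns, up to an error $o([Z]^p)$.

(c) If some letter of $Z$ is not $W$, then $\operatorname{Var}Z\le C\rho^2[Z]^2$.

*Proof.* (a) A pattern contributes zero unless all $k_e\ge2$. For $k\ge2$ we have $|\mathbb EW_{ij}^k|\le\Omega_{ij}\le Cs^2u_iu_j$.

Each letter $W$ contributes a factor $s$ to $[Z]$, and each hair contributes $v^{-1/2}\le C/(s\ell)$ to the coefficient. So the coefficient is bounded in absolute value by $C[Z]^p$ times $1/s$ per edge of the unpruned diagram, $1/\ell$ per token and $u_i$ per mark. Therefore
$$|\text{coefficient}|\prod_{xy\in E(H)}\Omega_{i_xi_y}\le C[Z]^p\,s^{-\sum_e(k_e-2)}\prod_x\ell^{-b(x)}u_{i_x}^{a(x)}. \tag{5}$$
Summing over labels, the pattern contributes at most
$$C[Z]^p\,s^{-\sum_e(k_e-2)}\prod_x\phi(x),\qquad\text{where }\ \phi(x)=\ell^{-b(x)}\sum_iu_i^{a(x)}. \tag{6}$$
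The sum $\sum_iu_i^a$ equals $\ell$ for $a=1$, equals $1$ for $a=2$, and is at most $\rho$ for $a\ge3$. By (1),
$$\phi(x)=1\ \text{ if $x$ has two ports},\qquad \phi(x)\le\rho\ \text{ if $x$ is heavy}. \tag{7}$$
This proves (a).

(b) By (6) and (7), patterns that are not leading contribute $o([Z]^p)$. In a leading pattern, $\mathbb EW_{ij}^2=\Omega_{ij}(1+O(\theta_{\max}^2))$, so replacing it by $\Omega_{ij}$ costs $o([Z]^p)$.

It remains to add the non-injective maps. In (5), the factor at $x$ is now $u_{i_x}^2$ or $u_{i_x}/\ell$. Both are probability distributions with atoms at most $u_{\max}$. Independent draws from them collide with probability $O(u_{\max})$. So the added terms total $o([Z]^p)$.

(c) Write $\operatorname{Var}Z$ as a sum over labellings of two copies, with the covariance of the two products of $W$'s in place of the expectation. The covariance vanishes unless all $k_e\ge2$ and the two copies share an edge of $H$. Its absolute value is at most $2\prod_{xy\in E(H)}\Omega_{i_xi_y}$. So (6) applies, and it suffices to show that $\prod_x\phi(x)\le\rho^2$.

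Take pruned paths $\Gamma$ and $\Gamma'$, one in each copy, whose images contain a shared edge. Starting from that edge, follow them in both directions for as long as they agree. This gives a maximal common walk $x_0,\dots,x_r$ in $H$, with $r\ge1$.

At $x_r$, both paths use the port $x_{r-1}x_r$. By $(*)$ each uses one more port, and by maximality these two ports differ. So $x_r$ is heavy, and likewise $x_0$ is heavy. If $x_0\ne x_r$, then (7) finishes the proof.

Suppose $x_0=x_r$. Then $r\ge3$, since there are no loops and no backtracking. The interior vertices of $\Gamma$ are corners of one copy, so $x_1\ne x_{r-1}$ and $a(x_0)\ge2$. The path $\Gamma$ has two vertices over $x_0$. They cannot both be corners, so one is a tip and carries a token. The same holds for $\Gamma'$. Hence $b(x_0)\ge2$, and $\phi(x_0)\le\ell^{-2}\le\rho^2$. ∎

## 4. Proof of Theorem 1

### Step 1: reduction to words

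Let
$$X=W+S-\eta g'-g\eta'-gg'.$$
By Lemma 4, these five letters have sizes $s$, $C\lambda$, $Cs$, $Cs$ and $1$. We claim that
$$\|U_m-U(X)\|_{L^2}\le C\varepsilon(s+\lambda)^{m-1}. \tag{8}$$

Put $y=A\mathbf 1/\sqrt v=\eta+g-\delta$, where $\delta_i=\Omega_{ii}/\sqrt v\le C\theta_iu_i/\ell\le C\rho u_i$. Put $\zeta=1-v/V$, with $\zeta=0$ if $V=0$. Then $\hat\eta\hat\eta'=(1-\zeta)yy'$. Off the diagonal, which is all that $U$ uses,
$$A-\hat\eta\hat\eta'=X+R+\zeta\,yy',\qquad R=\delta(\eta+g)'+(\eta+g)\delta'-\delta\delta'.$$
Here $R$ is a sum of five letters of size $O(\varepsilon)$, and $yy'$ is a sum of nine letters of size $O(s^2)$.

To bound $\zeta$, let $\tau=2|V-v|/v$. We have $V-v=2\sum_{i<j}W_{ij}-\operatorname{tr}\Omega$, where $\operatorname{tr}\Omega\le Cs^2\le C\sqrt v$ and $v\to\infty$. Bernstein's inequality gives $\|\tau\|_{L^q}\le C/\sqrt v$ for each fixed $q$.

If $V\ge v/2$, then $|\zeta|\le\tau$. Otherwise $\tau>1$ and $|\zeta|\le v$. In both cases $|\zeta|\le\tau+v\tau^3$, so
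$$\|\zeta\|_{L^q}\le C/\sqrt v\le C\varepsilon/s^2. \tag{9}$$

By multilinearity, $U_m-U(X)$ is a sum of boundedly many terms $\zeta^jZ$. In each, the word $Z$ has $j$ letters from $yy'$ and $k$ letters from $R$, with $j+k\ge1$. By (9) and Lemma 5(a),
$$\|\zeta^jZ\|_{L^2}\le\|\zeta^j\|_{L^4}\|Z\|_{L^4}\le C\varepsilon^{j+k}(s+\lambda)^{m-j-k}.$$
This proves (8).

### Step 2: the variance

Expand $U(X)-U(W)$ into words. The word $U(S)$ is deterministic. Every other word has size at most $Cs(s+\lambda)^{m-1}$ and contains a letter other than $W$. By Lemma 5(c), its standard deviation is at most $C\rho s(s+\lambda)^{m-1}=C\varepsilon(s+\lambda)^{m-1}$. Together with (8), this proves part 2.

### Step 3: the mean

Words of $U(X)$ that contain $-gg'$ have size $O((s+\lambda)^{m-1})$ and are negligible. Also $\mathbb EU(W)=0$. By (8) and Lemma 5(b), it remains to sum the values of the leading patterns of the other words, with $p=1$.

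*In such a pattern, the pruned diagram maps injectively to $H$.* Call a vertex of the pruned diagram doubled if another one has the same image. Two such vertices $t,t'$ use the same two ports, which by $(*)$ must be edges. So $t$ has two neighbours, and each neighbour $z$ has the same image as some neighbour $z'$ of $t'$. Here $z\ne z'$, since otherwise $z$ would use one port twice. Thus every doubled vertex has two doubled neighbours. In a union of paths, this means that no vertex is doubled.

So the only identifications are the folds. Since every $k_e=2$, each edge of the diagram belongs to exactly one fold. Hence the corner of every hair is folded, and every side carrying $W$ has exactly one folded endpoint. A marked corner is never folded. It follows that a side carrying $S$ has no folded endpoint, and every other side has exactly one.

A word together with a leading pattern is therefore obtained as follows, and each such choice gives exactly one.

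- Choose a set $J$ of corners, no two adjacent, to be folded.
- Put $S$ on the sides that do not meet $J$.
- On the two sides at each corner of $J$, put $(-\eta g',-g\eta')$, $(W,-g\eta')$ or $(-\eta g',W)$.

Consider a corner of $J$ whose neighbouring corners have labels $i$ and $k$. Sum over its own label $j$ and, in the first case, over the common label $l$ of its two tips. The three cases give
$$\frac1v\sum_{j,l}\eta_i\Omega_{jl}\eta_k-\frac1{\sqrt v}\sum_j\Omega_{ij}\eta_k-\frac1{\sqrt v}\sum_j\eta_i\Omega_{jk}=-\eta_i\eta_k=B_{i0}B_{0k}.$$
Now give the corners in $J$ the label $0$. Since $B_{00}=0$, the sum over $J$ and over the remaining labels is
$$\sum_{i_1,\dots,i_m=0}^nB_{i_1i_2}\cdots B_{i_mi_1}=\operatorname{tr}B^m .$$
This proves part 1.

### Step 4: normality

Apply Lemma 5(b) to $Z=U(W)$. In a leading pattern every vertex of $H$ has degree two, so each of the $p$ cycles maps isomorphically onto a component of $H$. Since $k_e=2$, each component is the image of exactly two cycles.

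Hence there are no leading patterns for odd $p$. For even $p$, there are $(p-1)!!$ ways to pair the cycles and $2m$ ways to identify each pair. Each of these patterns has value $(\operatorname{tr}\Omega^m)^{p/2}$.

As $\operatorname{tr}\Omega^m\asymp s^{2m}=[Z]^2$, all moments of $U(W)/\sqrt{2m\operatorname{tr}\Omega^m}$ converge to those of $N(0,1)$. This proves part 3. ∎

## 5. Proof of Theorem 2

We have $\|\hat\eta\|^2=(1-\zeta)\|\eta+g-\delta\|^2$. Here $\mathbb E\|g\|^2\le1$, $\|\delta\|\to0$ and $\|\eta\|\asymp s\to\infty$. With (9), this gives
$$\hat s/\|\eta\|\to1\quad\text{in probability}. \tag{10}$$

(a) Under the null, $S=0$, $\eta=\theta$ and $\operatorname{tr}\Omega^m=s^{2m}$. The nonzero eigenvalues of $B$ are $\pm s\sqrt{-1}$, so $\operatorname{tr}B^m=c_ms^m$. Theorem 1 gives $\|U_m-c_ms^m-U(W)\|_{L^2}=o(s^m)$. Now apply Theorem 1(3) and (10).

(b) Theorem 1 gives $\operatorname{Var}U_m\le C(s^{2m}+\varepsilon^2\lambda^{2m-2})$. This is the stated bound, because $\lambda_1\asymp s^2$. The matrix $B$ differs from $\mathrm{diag}(0,S)$ by a matrix of rank two and norm $O(s)$. Hence
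$$\operatorname{tr}B^m=\operatorname{tr}S^m+O\big(s(s+\lambda)^{m-1}\big),$$
which gives the mean when $\lambda/s\to\infty$.

(c) By (b) and Chebyshev's inequality, $U_m=\operatorname{tr}S^m+o_P(\lambda^m)$. By (10), $\hat s^{\,m}=o_P(\lambda^m)$. Now apply Lemma 4(c).

(d) By Theorem 1(2), the standard deviation of $U_m-U(W)$ is $o(s^m)$, so Theorem 1(3) gives the limit. If $\lambda=O(s)$, the hypothesis holds and the error in Theorem 1(1) is $o(s^m)$. ∎

**The hypothesis in the mean formula is needed.** Directly from the definition of $B$,
$$\operatorname{tr}B^3=\operatorname{tr}S^3-3\eta'S\eta,\qquad \operatorname{tr}B^4=\operatorname{tr}S^4-4\|S\eta\|^2+2\|\eta\|^4 .$$
Take two pure communities of sizes $n/5$ and $4n/5$, with $\theta_i=2n^{-1/4}$ in the first and $\theta_i=n^{-1/4}$ in the second. Let $P_{12}=1-1/s$. The regularity conditions of [1] hold, with $G=I/2$, $\lambda_2=s/2$ and $h^2=1/9$.

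By (4), $\eta'S\eta\sim s^3/18$ and $\|S\eta\|^2\sim5s^4/162$. Therefore
$$\mathbb EU_3-\operatorname{tr}S^3\sim-\tfrac16s^3,\qquad \mathbb EU_4-\operatorname{tr}S^4\sim\tfrac{152}{81}s^4 .$$
Neither difference is $o(\lambda^m)+o(s^m)$.

## 6. Proof of Theorem 3

**Scaling.** We use the variational argument of Marshall and Olkin [7]. The function
$$x\mapsto\tfrac12\sum_{k,l}w_kw_lP_{kl}e^{x_k+x_l}-\sum_kw_kx_k$$
is strictly convex and tends to infinity with $\|x\|$, because $P\ge I$ entrywise. Its critical point equation is $DPDw=\mathbf 1$, with $D=\mathrm{diag}(e^{x_k})$. This gives existence and uniqueness.

**The size of the perturbation.** Put $N=DPD$ and $M=N-\mathbf 1\mathbf 1'$. Since $Nw=\mathbf 1$ and $w_k\ge c$, the entries of $N$ are bounded. So are those of $D$, because $D_{kk}^2=N_{kk}$.

For $k\ne l$, the principal submatrix of $P$ on $\{k,l\}$ has smaller singular value $|P_{kl}-1|$. Hence $|P_{kl}-1|\le\mu$. Apply (2) with $x=w$. The left side is $M_{ij}$, and each bracket is $O(\mu)$ when $\mu\le1$. Thus $\|M\|\le C\min(\mu,1)$, and so $s\|M\|\to0$.

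**The second moment.** Let $y_i=z_i-w$, and let $(\tilde y_i)$ be an independent copy of $(y_i)$. Since $Mw=0$, the alternative is $\Omega_{ij}=\theta_i\theta_j(1+y_i'My_j)$. Square the likelihood ratio and integrate edge by edge under the null. This gives
$$1+\chi^2=\mathbb E\prod_{i<j}(1+\kappa_{ij})\le\mathbb E\exp\Big(\sum_{i<j}\kappa_{ij}\Big),\qquad \kappa_{ij}=\frac{\theta_i\theta_j}{1-\theta_i\theta_j}(y_i'My_j)(\tilde y_i'M\tilde y_j).$$
The inequality holds because each factor $1+\kappa_{ij}$ is the mean of a product of two likelihood ratios, hence nonnegative.

Consider the vectors
$$x_i=(\theta_i,\theta_i^2,\theta_i^3,\dots)\otimes y_i\otimes\tilde y_i$$
in the Hilbert space $\ell_2(\mathbb N)\otimes\mathbb R^K\otimes\mathbb R^K$. They are independent and centred, and $\kappa_{ij}=\langle x_i,(I\otimes M\otimes M)x_j\rangle$. Moreover $\|x_i\|^2\le4\theta_i^2/(1-c_0^2)$, and these bounds sum to $\sigma^2=4s^2/(1-c_0^2)$.

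Put $Y=\|\sum_ix_i\|^2/(2\sigma^2)$ and $\beta=\sigma^2\|M\|^2\to0$. Then
$$\sum_{i<j}\kappa_{ij}\le\tfrac12\|M\|^2\Big(\Big\|\sum_ix_i\Big\|^2+\sum_i\|x_i\|^2\Big)\le\beta\big(Y+\tfrac12\big).$$

We use Hoeffding's inequality in a separable Hilbert space [8, Theorem 3.5]: independent centred vectors with $\|x_i\|\le\sigma_i$ satisfy
$$\mathbb P\Big(\Big\|\sum_ix_i\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sum_i\sigma_i^2}\Big).$$
It gives $\mathbb P(Y\ge t)\le2e^{-t}$. Therefore
$$1\le1+\chi^2\le e^{\beta/2}\,\mathbb Ee^{\beta Y}\le e^{\beta/2}\Big(1+\frac{2\beta}{1-\beta}\Big)\to1. \qquad∎$$

**The lower bounds of [1] as special cases.** Theorems 3.2–3.5 of [1] assume $s\mu\to0$.

- Theorems 3.2 and 3.4 are the case $z_i=\pi_i$.
- Theorem 3.3 is the case $z_i=D^{-1}\pi_i/\|D^{-1}\pi_i\|_1$. Its hypothesis is exactly $DPDw=\mathbf 1$ with $\min_kw_k\ge c$.
- Theorem 3.5 assumes $Pw=q\mathbf 1$. Take $z_i=\pi_i$ and $D=q^{-1/2}I$, and replace $\theta$ by $\sqrt q\,\theta$. Since $q\le1+\mu$, we have $q\theta_{\max}^2\le c_0^2+s\mu$ and $qs^2\min(\mu,1)^2\le2s^2\mu^2$, so Theorem 3 applies.

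The minimax statement, Theorem 3.1 of [1], concerns a class defined by conditions on $(\theta,\Pi)$ and by $\lambda/\sqrt{\lambda_1}\le\alpha_n$. Take any member, replace $P$ by $(1-b)I+b\mathbf 1\mathbf 1'$, and let $b\uparrow1$. The model is eventually in the class, and its law converges to the null law with the same $\theta$. So the minimax sum of the two errors is $1$.

## References

[1] J. Jin, Z. T. Ke and S. Luo. Optimal adaptivity of signed-polygon statistics for network testing. *Ann. Statist.* 49 (2021), 3408–3433. arXiv:1904.09532.

[2] J. Jin, Z. T. Ke and S. Luo. Network global testing by counting graphlets. *Proc. ICML*, 2018.

[3] J. Jin, Z. T. Ke, P. Turner and A. R. Zhang. Phase transition for detecting a small community in a large network. *Proc. ICLR*, 2023. arXiv:2303.05024.

[4] J. Jin, Z. T. Ke, J. Tang and J. Wang. Network goodness-of-fit for the block-model family. arXiv:2502.08609, 2025.

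[5] S. Bubeck, J. Ding, R. Eldan and M. Z. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49 (2016), 503–532.

[6] D. Banerjee. Contiguity and non-reconstruction results for planted partition models: the dense case. *Electron. J. Probab.* 23 (2018). arXiv:1609.02854.

[7] A. W. Marshall and I. Olkin. Scaling of matrices to achieve specified row and column sums. *Numer. Math.* 12 (1968), 83–90.

[8] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994), 1679–1706.
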